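\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{\textsc{High Degree Lowers the Semidegree Threshold\\ for Oriented Trees by $\Theta(\log k)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph of minimum semidegree $k$ contains every oriented tree with $k$ arcs. For undirected graphs, Havet, Reed, Stein, and Wood proved that a single vertex of degree $k$ allows the minimum degree to drop by a constant fraction. We show that this fails for digraphs and determine the correct bound. If the maximum in-degree and out-degree are at least $k$, then the semidegree that forces all oriented trees with $k$ arcs is
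\[
k-\alpha\ln k+O(\ln\ln k),\qquad\text{where}\quad \alpha=2\Big/\sum_{j\ge1}\tfrac1j\ln\big(1+\tfrac1j\big)=1.590\ldots
\]
Larger maximum degrees do not help. For oriented graphs the answer is $k-\Theta(\sqrt k)$.

The proofs build on the technique of saving neighbors, which comes from parameterized algorithms for tree containment.
\end{abstract}

\tableofcontents

\section{Introduction}

We study degree conditions under which a digraph $D$ contains every oriented tree with $k$ arcs. The \emph{minimum semidegree} $\delta^0(D)$ is the least of all in-degrees and out-degrees of $D$. Embedding one vertex at a time gives the directed form of a lemma of Chv\'atal.

\begin{lemma}[cf.\ \cite{Chv}]\label{lem:greedy}
If an oriented tree $T$ has at most $\delta^0(D)+1$ vertices, then every embedding of a subtree of $T$ into $D$ extends to an embedding of $T$.
\end{lemma}

So semidegree $k$ suffices. Semidegree $k-1$ does not, since $D$ may have no vertex that can host the center of a star. For undirected graphs, removing this obstacle changes the answer substantially. Havet, Reed, Stein, and Wood \cite{HRSW} found a constant $\gamma>0$ such that every graph of minimum degree at least $(1-\gamma)k$ and maximum degree at least $k$ contains all trees with $k$ edges. They conjectured that minimum degree $\lfloor 2k/3\rfloor$ is enough.

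Stein's survey \cite{Stein} raises the problem of finding directed analogues of such results. Its weakest form is the following question.
\begin{quote}
\emph{Are there constants $c<1$ and $C$ such that every digraph, or at least every oriented graph, with $\delta^0\ge ck$ and a vertex of in-degree and out-degree at least $Ck$ contains every oriented tree with $k$ arcs?}
\end{quote}
We show that the answer is no in both settings, and we find how far below $k$ one can go. Throughout the paper,
\[
\lambda=\sum_{j\ge1}\frac1j\ln\Big(1+\frac1j\Big)=1.2577\ldots\qquad\text{and}\qquad\alpha=\frac2\lambda=1.5901\ldots,
\]
and $\Delta^+(D)$ and $\Delta^-(D)$ denote the maximum out-degree and in-degree. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large. Every digraph $D$ with $\Delta^+(D),\Delta^-(D)\ge k$ and
\[
\delta^0(D)\ge k-\alpha\ln k+25\ln\ln k
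\]
contains every oriented tree with $k$ arcs.
\end{theorem}

The constant $\alpha$ is best possible, however large the maximum degrees are.

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$ and all $N$, there is a digraph $D$ with
\[
\delta^0(D)\ge k-\alpha\ln k-2\ln\ln k
\]
that has a vertex of in-degree and out-degree at least $N$ and does not contain some out-tree with $k$ arcs. With the bound $\delta^0(D)\ge k-2\log_2k-4$ instead, the out-tree can be chosen binary.
\end{theorem}

Forbidding opposite arcs gives a third order of magnitude.

\begin{theorem}\label{thm:oriented}
\begin{enumerate}
\item[(a)] There is $c>0$ such that every oriented graph $D$ with $\Delta^+(D),\Delta^-(D)\ge k$ and $\delta^0(D)\ge k-c\sqrt k$ contains every oriented tree with $k$ arcs.
\item[(b)] For all sufficiently large $k$ and all $N$, there is an oriented graph $D$ with $\delta^0(D)\ge k-2\lceil\sqrt k\rceil-1$ that has a vertex of in-degree and out-degree at least $N$ and does not contain some out-tree with $k$ arcs.
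\end{enumerate}
\end{theorem}

Thus high degree lowers the greedy bound by $\Theta(k)$ in graphs, by $\Theta(\sqrt k)$ in oriented graphs, and by $\Theta(\log k)$ in digraphs.

\paragraph{Related Work}
Our proofs are self-contained, but they borrow ideas from several sources.

\medskip\noindent\textsl{Extremal Graph Theory.}
The conjecture of \cite{HRSW} is known for large $k$ when the host has $k+1$ vertices \cite{RS} and when the tree has bounded degree \cite{PVW}. Variants with minimum degree near $k/2$ appear in \cite{BPS,HR,DPRS}. The Erd\H{o}s--S\'os conjecture was recently proved by GPT-6 Astra; Riordan and Scott \cite{RiSc} simplified the proof and extended it to antidirected trees.

The closest directed results restrict either the tree or the host. Kontogeorgiou, Santos, and Stein \cite{KSS} proved an asymptotic analogue of the $2k/3$ conjecture for balanced antidirected trees of bounded degree. Stein and Trujillo-Negrete \cite{ST} showed that semidegree $k/2$ and maximum degrees $k$ suffice when the host has no oriented $4$-cycle. For arbitrary trees and hosts we know of no earlier bound of the kind in Theorem~\ref{thm:main}.

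Our examples adapt a layered construction that goes back to DeVos, McDonald, Mohar, and Scheide \cite{DMMS}. Hons et al.\ \cite{Hons} used such digraphs to study the trees forced by large minimum out-degree, and Christoph and Steiner \cite{CS} completed the characterization of these trees. Apart from its polynomial bound, our Lemma~\ref{lem:spider} follows from these works.

\medskip\noindent\textsl{Algorithms.}
Fomin, Golovach, Sagunov, and Simonov \cite{FGSS} proved that finding a tree with $\delta(G)+\sigma$ vertices in an undirected graph $G$ is fixed-parameter tractable in $\sigma$. Their key idea is to \emph{save neighbors}: one first maps a few tree vertices outside the neighborhoods that will be needed at the end, and the greedy algorithm can then finish. We use this idea throughout. The separate treatment of high leaf-degree and the exchange argument in Lemma~\ref{lem:switch} also have counterparts in \cite{FGSS}.

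\section{Definitions and preliminaries}

Digraphs are finite and have no loops or parallel arcs. An \emph{oriented graph} also has no pair of opposite arcs. An \emph{out-tree} is a rooted tree with all arcs directed away from the root. We write $|T|$ for the number of vertices of $T$.

\begin{definition}[Obstacle]
Let $\sigma\ge1$ be an integer and $\delta=k-\sigma$. A pair $(D,T)$ is a \emph{$(k,\sigma)$-obstacle} if $T$ is an oriented tree with $k$ arcs, $\delta^0(D)\ge\delta$, $\Delta^+(D),\Delta^-(D)\ge k$, and $D$ does not contain $T$.
\end{definition}

Until Section~\ref{sec:lower}, $(D,T)$ denotes an obstacle. We fix a vertex $x^+$ of out-degree at least $k$ and a vertex $x^-$ of in-degree at least $k$. Reversing all arcs of both $D$ and $T$ gives another obstacle.

A \emph{partial embedding} $\varphi$ is an embedding of a subtree of $T$ into $D$. Its image is $\Ima\varphi$, and the vertices of $\Ima\varphi$ are \emph{used}. Suppose that $u$ lies outside the domain of $\varphi$ and has a neighbor $w$ in it. The \emph{list} of $u$ is $N^+(\varphi(w))$ if $wu$ is an arc of $T$, and $N^-(\varphi(w))$ otherwise. We fix a subset of size exactly $\delta$ in every in-neighborhood and out-neighborhood of $D$, and call these subsets \emph{short lists}. Two observations will be used often.
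\begin{itemize}
\item[(O1)] If $|X\cup\Ima\varphi|\le\delta$, then the list of $u$ has a vertex outside $X\cup\Ima\varphi$. Indeed, the list does not contain $\varphi(w)$.
\item[(O2)] A list or short list contained in a set $S$ with $|S|\le k$ misses at most $\sigma$ vertices of $S$.
\end{itemize}

\begin{lemma}\label{lem:leaves}
Every vertex of $T$ is adjacent to fewer than $2\sigma$ leaves.
\end{lemma}
\begin{proof}
Otherwise some vertex $p$ is joined to $\sigma$ leaves in the same direction, say outwards. Map $p$ to $x^+$ and embed everything but these $\sigma$ leaves by Lemma~\ref{lem:greedy}. Since $x^+$ has $k$ out-neighbors, the leaves can be added.
\end{proof}

A subtree $T'$ is \emph{pendant with top $p$} if no vertex of $T'-p$ has a neighbor outside $T'$. Root $T$ arbitrarily, and let $1\le m\le k$. Take a lowest vertex $p$ with at least $m$ proper descendants, and add the branches below $p$ one at a time. This gives a pendant subtree with at least $m$ and fewer than $2m$ arcs.

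Repeating this inside the subtree just found, we obtain for any $m_0\le m_1\le\dots\le m_j\le k$ a \emph{chain} $T_0\subseteq T_1\subseteq\dots\subseteq T_j$ of pendant subtrees, where $T_i$ has top $p_i$ and $m_i<|T_i|\le 2m_i$. By construction, $p_1$ does not lie in $T_0-p_0$. \emph{Once a chain is chosen, we re-root $T$ at $p_1$.} An arc is a \emph{down-arc} if it points from the parent to the child, and an \emph{up-arc} otherwise.

\begin{definition}[Link]
A \emph{link} is a path $af$ where $f$ is a leaf of $T$ with parent $a$, or a path $afb$ where $f$ has degree two in $T$, parent $a$, and child $b$. We call $f$ the \emph{free vertex} of the link, and the other vertices its \emph{anchors}.
\end{definition}

\begin{lemma}\label{lem:links}
Let $i\ge1$ and $W=V(T_{i+1})\setminus V(T_i)$, and assume $|W|\ge100\sigma$. Then $W$ contains at least $|W|/(25\sigma)$ disjoint links. If fewer than $|W|/10$ leaves of $T$ lie in $W$, then it contains at least $|W|/15$ disjoint links.
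\end{lemma}
\begin{proof}
Let $\ell$ be the number of leaves of $T$ in $W$. Their parents lie in $W\cup\{p_i\}$. If $\ell\ge|W|/10$, then by Lemma~\ref{lem:leaves} they have at least $(\ell-2\sigma)/(2\sigma)\ge|W|/(25\sigma)$ distinct parents in $W$, and each parent gives a link.

Let $\ell<|W|/10$, and contract $T_i$ in $T_{i+1}$ to a vertex $o$. All vertices other than $o$ and $p_{i+1}$ keep the degree they have in $T$. The new tree has at most $\ell+2$ leaves. Hence it has at most $\ell$ vertices of degree at least three, and their degrees sum to at most $3\ell$. So at least $|W|-5\ell-6\ge|W|/3$ vertices $f$ have degree two, have both neighbors of degree at most two, and are neither equal nor adjacent to $o$ or $p_{i+1}$. Each such $f$ is the free vertex of a link in $W$, and each of these links meets at most four others.
\end{proof}

\section{Main ideas and structure of the proof of Theorem~\ref{thm:main}}

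The greedy algorithm embeds all but $\sigma$ vertices of $T$. We explain what can prevent it from placing the rest.

\medskip\noindent\textbf{Idea I.} \emph{A stuck embedding almost coincides with a list.}

\noindent If the list of the next vertex is fully used, then at most $\sigma$ used vertices lie outside it. So it is enough to map more than $\sigma$ vertices outside each list that can occur in the last steps. This is the saving of neighbors from \cite{FGSS}.

\medskip\noindent\textbf{Idea II.} \emph{Random choices save neighbors unless they fall into an almost complete digraph.}

\noindent Few lists can occur in the last steps, so we can take a union bound over them (Section~\ref{sec:random}). We call the almost complete sets \emph{cores}. Oriented graphs have no cores, which already proves Theorem~\ref{thm:oriented}(a).

\medskip\noindent\textbf{Idea III.} \emph{Every core lies in a trap, and $\sigma$ vertices outside the trap are enough.}

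\noindent The trap consists of the vertices with many in-neighbors in the core. It has between $\delta+1$ and $k$ vertices (Section~\ref{sec:traps}). Hence $x^+$ and $x^-$ cannot have their closed neighborhoods inside it. In Section~\ref{sec:mixed} we use this to show that a fixed large part of $T$ has small degrees and very few up-arcs. So $T$ contains an out-tree with $k/(\ln k)^{12}$ vertices.

\medskip\noindent\textbf{Idea IV.} \emph{Outside a trap one can always embed a spider, and possibly nothing more.}

\noindent Vertices outside a trap have many in-neighbors outside it, but their out-arcs may lead straight into it. Large in-degree forces every out-tree with a single branching vertex, and Section~\ref{sec:lower} shows that it need not force more. The constant $\alpha$ measures the largest such subtree that an out-tree of given size must have (Section~\ref{sec:spiders}). Section~\ref{sec:out} places this subtree outside a trap.

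\section{Saving neighbors at random}\label{sec:random}

The goal of this section is Theorem~\ref{thm:oriented}(a). Both lemmas below are used again for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:save}
Let $F$ be a set of at least $\sigma$ vertices such that $T-F$ is a tree. Let $\varphi$ embed a subtree of $T-F$ that contains all neighbors of $F$ in $T-F$. Then there is a family $\cA$ of short lists such that every extension of $\varphi$ to a subtree of $T-F$ uses at most $\sigma$ vertices outside some member of $\cA$. Moreover, $|\cA|\le|F|k^{|F|}$, and $|\cA|\le|F|$ if $F$ consists of leaves.
\end{lemma}
\begin{proof}
Consider all ways of mapping $F$ step by step, not necessarily injectively, with each vertex going into its short list. Let $\cA$ consist of the short lists that occur. The bounds on $|\cA|$ are clear.

Given an extension of $\varphi$, extend it to $T-F$ by Lemma~\ref{lem:greedy}, and continue into $F$ using short lists. Since $D$ does not contain $T$, some $A\in\cA$ becomes fully used. By (O2), at most $\sigma$ used vertices lie outside $A$.
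\end{proof}

\begin{definition}[Core]
An \emph{$\eps$-core} is a set $G\subseteq V(D)$ with $0<|G|\le k$ in which every vertex has at least $(1-\eps)k$ in-neighbors and at least $(1-\eps)k$ out-neighbors.
\end{definition}

\begin{lemma}\label{lem:random}
Let $0<\eps\le1/10$, $\xi=\eps^2/36$, and $\sigma+1\le\eps k/3$. Let $T'\subseteq T''$ be subtrees containing the root, with $|T''|\le\xi k/4$, and fix $t$ disjoint links in $T''-T'$. Let $\cA$ be a nonempty family of sets of size $\delta$ with
\[
\xi^2t\ge200(\sigma+\ln|\cA|+1).
\]
Then every embedding of $T'$ extends to an embedding of $T''$ with the following property. If at most $\sigma$ used vertices lie outside some $A\in\cA$, then at least $2\sigma+2$ of the links have their anchors mapped into one $\eps$-core.
\end{lemma}
\begin{proof}
Fix $A\in\cA$. A vertex of $A$ \emph{leaks} in a direction (in or out) if its short list in that direction has at least $\xi k$ vertices outside $A$. Call $A$ \emph{loose} if in each of the two directions at least $\xi k$ of its vertices leak.

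If $A$ is not loose, then at most $2\xi k^2$ ordered pairs of distinct vertices of $A$ are not arcs. At most $12\xi k/\eps=\eps k/3$ vertices lie in $\eps k/3$ or more such pairs. Deleting them from $A$ leaves an $\eps$-core $G_A$.

Embed $T''-T'$ with parents before children and with the vertices of each link consecutively. Map each vertex to a uniformly random unused vertex of its short list $B$. If $|B\setminus A|\ge\xi k/2$, then it lands outside $A$ with probability at least $\xi/4$. Otherwise $|A\setminus B|<\xi k/2$, and we have two cases.
\begin{itemize}
\item If $A$ is loose, then for either direction the vertex lands on a vertex leaking in that direction with probability at least $\xi/4$.
\item If $A$ is not loose, then it lands in $G_A$ with probability at least $1/2$.
\end{itemize}

Call a link \emph{successful} if one of its vertices lands outside $A$, or if $A$ is not loose and the link lands in $G_A$. Conditioned on the past, a link is successful with probability at least $\xi^2/16$. For loose $A$, this holds because either $a$ is likely to leave $A$, or $a$ lands on a vertex leaking in the direction of $f$ with probability at least $\xi/4$, after which $f$ leaves $A$ with probability at least $3\xi/4$. For other $A$, the probability is at least $\frac12\cdot\frac12\cdot\frac\xi4$.

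By Chernoff's inequality, fewer than $\xi^2t/32$ links are successful with probability at most $e^{-\xi^2t/128}<1/|\cA|$. So in some outcome every $A\in\cA$ has at least $\xi^2t/32\ge3\sigma+2$ successful links. If at most $\sigma$ used vertices lie outside $A$, then at least $2\sigma+2$ of these links land in $G_A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oriented}(a)}

\begin{proof}
Suppose that $(D,T)$ is a $(k,\sigma)$-obstacle, where $D$ is an oriented graph and $1\le\sigma\le c\sqrt k$. As $c$ is small, $k$ is large. Put $\eps=1/10$ and $\xi=\eps^2/36$. An oriented graph has no $\eps$-core. Take a chain with
\[
m_0=\sigma,\qquad m_1=\lceil\xi k/1000\rceil,\qquad m_2=10m_1,\qquad m_3=100m_1.
\]

If $T_2-T_1$ contains fewer than $\sigma$ leaves of $T$, put $F=V(T_0-p_0)$, $T'=T_1-F$, and $T''=T_2-F$. Lemma~\ref{lem:links} gives $t=\Omega(k)$ links in $T''-T'$. For any embedding of $T'$, Lemma~\ref{lem:save} gives a family with $\ln|\cA|=O(\sqrt k\ln k)$.

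Otherwise let $F$ consist of $\sigma$ of these leaves, and put $T'=T_2-F$ and $T''=T_3-F$. Now $t=\Omega(k/\sigma)=\Omega(\sigma/c^2)$ and $|\cA|\le\sigma$.

In both cases Lemma~\ref{lem:random} applies if $c$ is small enough. Together with Lemma~\ref{lem:save} it produces an $\eps$-core, a contradiction.
\end{proof}

\section{Cores and their traps}\label{sec:traps}

The following setting stays fixed through Section~\ref{sec:final}. Let $k$ be large, $L=\ln k$, and $1\le\sigma\le2L$. Put
\[
\eps=L^{-4},\qquad\xi=\eps^2/36,\qquad\tau=k/L^2.
\]
By a core we mean an $\eps$-core. Take a chain with
\[
m_0=\sigma,\quad m_1=\lceil\xi k/100\rceil,\quad m_2=10m_1,\quad m_3=\lceil10\eps k\rceil,\quad m_4=10m_3.
\]
Let $F=V(T_0-p_0)$ and $U=T_1-F$. The tree $U$ is the part of $T$ that we shall analyze. The \emph{base} is the subtree obtained from $T_2$ by deleting $T_1-p_1$.

By Lemma~\ref{lem:links} we can fix at least $k/L^{10}$ disjoint links in $T_2-T_1$. The same lemma gives $2\sigma$ disjoint arcs in $T_4-T_3$. After reversing all arcs of $D$ and $T$ if necessary, $T_4-T_3$ contains $\sigma$ disjoint down-arcs.

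\begin{definition}[Anchored embedding]
A partial embedding is \emph{anchored} at a core $G$ if its domain lies in $T_2$ and contains the base, and at least $2\sigma+2$ of the fixed links have their anchors mapped into $G$.
\end{definition}

The base can be embedded greedily inside any core, and such an embedding is anchored. An anchored embedding remains anchored if we delete or re-embed branches of $U$.

\begin{definition}[Trap]
The \emph{trap} $P(G)$ of a core $G$ is the set of vertices with at least $\tau$ in-neighbors in $G$. We write $P^*(G)$ for the set of those with at least $2\tau$.
\end{definition}

Clearly $G\subseteq P^*(G)\subseteq P(G)$. The main result of this section is the following.

\begin{theorem}\label{thm:trap}
\begin{enumerate}
\item[(a)] Every embedding of a subtree of $U$ extends to an embedding anchored at some core.
\item[(b)] If $\varphi$ is anchored at $G$, then $|P(G)\cup\Ima\varphi|\le k$.
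\item[(c)] Every core $G$ satisfies $|P^*(G)|\ge\delta+1$.
\end{enumerate}
In particular, $|P(G)\setminus G|\le\eps k$, and an embedding anchored at $G$ uses fewer than $\sigma$ vertices outside $P^*(G)$.
\end{theorem}

\subsection{Exchanging and steering}

\begin{lemma}\label{lem:switch}
If $\varphi$ is anchored at $G$, then there is a set $Q$ with $|G\setminus Q|\le4\eps k$ such that $|Q\cup\Ima\psi|\le k$ for every partial embedding $\psi$ extending $\varphi$.
\end{lemma}
\begin{proof}
Select $2\sigma+2$ links with anchors mapped into $G$. A vertex \emph{fits} a link if it is joined to the images of the anchors in the directions required of the free vertex. Let $Q$ be the set of vertices that fit more than $\sigma$ selected links. At most $2\eps k$ vertices of $G$ fail to fit a given link, so $|G\setminus Q|\le2\eps k(2\sigma+2)/(\sigma+2)\le4\eps k$.

Suppose that $|Q\cup\Ima\psi|>k$. We enlarge the domain of $\psi$ by one vertex without moving any anchor and without losing any vertex of the image. Repeating this embeds $T$, a contradiction.

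Let $u$ be a vertex adjacent to the domain, and let $A$ be its list. If $A$ has an unused vertex, we map $u$ there. Otherwise, by (O2), at most $\sigma$ used vertices lie outside $A$. Since $|\Ima\psi|\le k$, there is an unused $z\in Q$. It fits a selected link whose free vertex $f$ is mapped into $A$. Move $f$ to $z$ and map $u$ to the released vertex. This is valid because all neighbors of $f$ were already embedded, so $u$ is not one of them.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $\varphi$ be a partial embedding with fewer than $\delta$ vertices, and let $\Ima\varphi\subseteq S$ with $|S|\le k$. Let $a$ and its child $f$ lie outside the domain, and let the parent of $a$ lie in it. Suppose that no extension of $\varphi$ to $a$ and $f$ uses a vertex outside $S$. Then all but at most $\sigma$ unused vertices $y\in S$ satisfy $N^+(y)\subseteq S$ if $f$ is joined to $a$ by a down-arc, and $N^-(y)\subseteq S$ if it is joined by an up-arc.
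\end{lemma}
\begin{proof}
The list of $a$ lies in $S$, so by (O2) it misses at most $\sigma$ vertices of $S$. Any unused $y$ in this list can be the image of $a$, and then the list of $f$ must lie in $S$.
\end{proof}

When we apply this lemma to several disjoint arcs, we embed parents before children and the two ends of each of these arcs consecutively. Other vertices are embedded greedily.

\subsection{Proof of Theorem~\ref{thm:trap}}

\begin{proof}
For (a), extend the embedding to $U$ by Lemma~\ref{lem:greedy}. Lemma~\ref{lem:save} gives a family with $\ln|\cA|=O(L^2)$. Apply Lemma~\ref{lem:random} with $T'=U$ and $T''=T_2-F$. This is possible because $\xi^2t\ge k/L^{27}$. The resulting embedding is anchored.

For (b) and (c), let $\varphi$ be anchored at $G$, and take $Q$ from Lemma~\ref{lem:switch}. As we extend $\varphi$, let $S$ denote the union of $Q$ and the current image. We always have $|S|\le k$, and initially $|S|\ge(1-5\eps)k$.

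Extend $\varphi$ to $T_2$ and then to $T_3$, choosing a vertex outside $S$ whenever possible. As $|T_3|-|T_2|\ge9\eps k$, (O1) shows that we reach $|S|\ge\delta+1$. Continue into $T_4$, and try to enlarge $S$ at each of the $\sigma$ fixed down-arcs. At least one attempt fails, and we stop at that moment. Put $G'=\{y\in G: N^+(y)\cup\{y\}\subseteq S\}$. By Lemma~\ref{lem:steer},
\[
|G\setminus G'|\le4\eps k+|T_4|+\sigma\le300\eps k<\tau .
\]
So every vertex of $P(G)$ has an in-neighbor in $G'$ and lies in $S$. As $\Ima\varphi\subseteq S$, this proves (b).

By (O2), each $y\in G'$ has at most $\sigma$ vertices of $S$ that are not its out-neighbors. Each $z\in S\setminus P^*(G)$ fails to be an out-neighbor of at least $|G'|-2\tau\ge k/2$ vertices of $G'$. Hence $|S\setminus P^*(G)|\le2\sigma$. These vertices have at most $4\sigma\tau<|G'|$ in-neighbors in $G$ altogether. So some $y\in G'$ satisfies $N^+(y)\cup\{y\}\subseteq P^*(G)$, which proves (c).
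\end{proof}

\section{High degrees and mixed directions}\label{sec:mixed}

In this section we use $x^+$ and $x^-$ to restrict the shape of $U$.

\begin{theorem}\label{thm:outtree}
The tree $U$ contains an out-tree $O$ with at least $k/L^{12}$ vertices in which every vertex has fewer than $\sigma$ children.
\end{theorem}

\begin{lemma}\label{lem:degree}
Every vertex of $U$ has fewer than $\sigma$ children in $U$ joined to it by down-arcs, and fewer than $\sigma$ joined to it by up-arcs.
\end{lemma}
\begin{proof}
Suppose that $u$ has $\sigma$ children joined by down-arcs. For up-arcs the argument is the same with $x^-$. By Theorem~\ref{thm:trap}(a), some embedding anchored at a core $G$ maps $u$ to $x^+$. Delete these $\sigma$ children and their descendants from its domain.

Now put the children back one at a time. By Theorem~\ref{thm:trap}(b), the union of $P(G)$ and the current image has at most $k$ vertices. It contains $x^+$, so it misses an out-neighbor of $x^+$, and we map the next child there. In the end $\sigma$ used vertices lie outside $P(G)$, contradicting Theorem~\ref{thm:trap}.
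\end{proof}

It follows that among any $L^3$ arcs of $U$ there are $\sigma$ disjoint ones that avoid the root $p_1$.

\begin{lemma}\label{lem:up}
The tree $U$ has fewer than $L^3$ up-arcs.
\end{lemma}
\begin{proof}
Suppose not, and fix $\sigma$ disjoint up-arcs avoiding $p_1$. By Lemma~\ref{lem:degree}, some child $u$ of $p_1$ is the root of a branch of $U$ with at least $\sigma$ vertices. Let $x=x^+$ if $u$ is joined to $p_1$ by a down-arc, and $x=x^-$ otherwise. By Theorem~\ref{thm:trap}(a), there is an embedding $\varphi$ of the base that maps $p_1$ to $x$ and is anchored at a core $G$. Let $P=P(G)$, and let $R$ consist of $P$ and all vertices with at least $\tau$ out-neighbors in $G$.

We claim that $|R\cup\Ima\varphi|\le k$. Extend $\varphi$ into $U$, and let $S$ be the union of $P$ and the current image. By Theorem~\ref{thm:trap}, always $\delta+1\le|S|\le k$. Suppose that on reaching one of the fixed up-arcs there is some $z\in R\setminus S$. It has at least $\tau-|T_2|>\sigma$ unused out-neighbors in $G$, and each of them has the in-neighbor $z$ outside $S$. By Lemma~\ref{lem:steer} we can enlarge $S$ at this arc. This cannot happen $\sigma$ times, so at some moment $R\subseteq S$. The claim follows.

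Return to $\varphi$. By the claim, the list of $u$ has a vertex outside $R\cup\Ima\varphi$, and we map $u$ there. A vertex outside $R$ has at most $\tau+|R\setminus G|\le\tau+\eps k$ neighbors in $R$ in each direction. So we can greedily embed $\sigma$ vertices of the branch of $u$ outside $R$. This contradicts Theorem~\ref{thm:trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outtree}]
Deleting the up-arcs splits $U$ into at most $L^3+1$ out-trees. Since $|U|\ge k/(4000L^8)$, the largest has at least $k/L^{12}$ vertices. Lemma~\ref{lem:degree} bounds the numbers of children.
\end{proof}

\section{Spiders}\label{sec:spiders}

\begin{definition}[Spider]
A \emph{spider} in an out-tree is a subtree that contains the root and has at most one vertex with more than one child.
\end{definition}

We need to know that large out-trees have large spiders, and that spiders are easy to embed. For integers $a,d\ge0$ put $\Pi(a,d)=\prod_{t=1}^d(1+\lfloor a/t\rfloor)$. Since $1+q=\prod_{j=1}^q(1+1/j)$,
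\begin{equation}\label{eq:pi}
\ln\Pi(a,d)=\sum_{j\ge1}\min\{d,\lfloor a/j\rfloor\}\ln\Big(1+\frac1j\Big).
\end{equation}

\begin{lemma}\label{lem:size}
If every spider in an out-tree $O$ has at most $M$ vertices, then $|O|\le Me^{\lambda M/2}$.
\end{lemma}
\begin{proof}
All depths lie between $0$ and $M-1$. Fix a depth $d$ and put $a=M-1-d$. Suppose that a vertex at depth $d-t$ has $q$ children whose branches reach depth $d$. This gives a spider with $d-t+1+qt$ vertices, so $q\le1+\lfloor a/t\rfloor$. Hence at most $\Pi(a,d)$ vertices have depth $d$.

Let $\theta=\lambda/(2\ln2)$, and note that $\theta<1$. By \eqref{eq:pi},
\[
\ln\Pi(a,d)\le\min\{a,d\}\ln2+a(\lambda-\ln2)\le\big(\theta d+(1-\theta)a\big)\ln2+a(\lambda-\ln2)=\frac{\lambda(a+d)}2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spider}
A nonempty digraph of minimum in-degree $d>2\sigma^2$ contains every out-tree with at most $\sigma$ vertices in which at most one vertex has more than one child.
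\end{lemma}
\begin{proof}
The out-tree consists of a center, a directed path entering it, and directed paths leaving it, which we call legs. Delete arcs of the digraph so that all in-degrees equal $d$. Consider the random walk that moves to a uniformly random in-neighbor. Let $p_j$ be its $j$-step transition probabilities, so that $p_j(v,w)\le1/d$ for $j\ge1$. Let $\pi$ be a stationary distribution, and map the center to a vertex $y$ maximizing $\pi$.

To embed a leg with $h<\sigma$ arcs, take the stationary walk $Y_h,Y_{h-1},\dots,Y_0$ and condition on $Y_0=y$. Then $Y_0Y_1\dots Y_h$ is a directed walk starting at $y$. For $0\le i<j\le h$ and any vertex $w$, the conditional probabilities satisfy
\[
\Pr[Y_j=w]=\frac{\pi(w)p_j(w,y)}{\pi(y)}\le\frac1d,\qquad
\Pr[Y_i=Y_j]=\sum_v\frac{\pi(v)p_{j-i}(v,v)p_i(v,y)}{\pi(y)}\le\frac1d .
\]
So with probability at least $1-2\sigma^2/d>0$, the walk is a path that meets the used vertices only in $y$. We embed the legs one after another in this way, and then add the entering path greedily along in-arcs.
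\end{proof}

\section{Large out-trees}\label{sec:out}

Let $O$ be the out-tree given by Theorem~\ref{thm:outtree}. The main result of this section is the following.

\begin{theorem}\label{thm:nospider}
Every spider in $O$ has fewer than $\sigma$ vertices.
\end{theorem}

\subsection{The basin of a trap}

We first show that few arcs leave a trap.

\begin{lemma}\label{lem:closed}
For every core $G$, at most $2\sigma$ vertices of $P(G)$ have $\sigma$ or more out-neighbors outside $P(G)$.
\end{lemma}
\begin{proof}
Suppose that $Y$ is a set of $2\sigma+1$ such vertices. By Theorem~\ref{thm:outtree}, we can fix $\sigma$ disjoint down-arcs of $U$ avoiding $p_1$. Embed the base in $G\setminus Y$. Extend the embedding into $U$, keeping all vertices other than the ends of the fixed arcs away from $Y$. Let $S$ be the union of $P(G)$ and the current image.

By Theorem~\ref{thm:trap}, we always have $|S|\le k$ and $|S\setminus P(G)|<\sigma$. So every vertex of $Y$ has an out-neighbor outside $S$. While more than $\sigma$ vertices of $Y$ are unused, Lemma~\ref{lem:steer} lets us enlarge $S$ at the next fixed arc, and doing so uses at most one vertex of $Y$. Thus $S$ grows $\sigma$ times, a contradiction.
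\end{proof}

Let $P_0(G)$ be $P(G)$ without these at most $2\sigma$ vertices. Each vertex of $P_0(G)$ has fewer than $3\sigma$ out-neighbors outside $P_0(G)$.

\begin{definition}[Basin]
The \emph{basin} $B(G)$ is obtained from $P_0(G)$ by repeatedly adding a vertex with at least $k/2$ out-neighbors in the current set, for as long as possible. We write $H(G)=V(D)\setminus B(G)$.
\end{definition}

Every vertex of $B(G)$ has at least $k/2$ out-neighbors in $B(G)$, and every vertex of $H(G)$ has at least $k/3$ out-neighbors in $H(G)$. So small out-trees can be grown greedily inside either set.

\begin{lemma}\label{lem:basin}
Let $G$ be a core. Suppose that an embedding $\psi$ of a subtree of $U$ uses at least $3\sigma$ vertices of $B(G)$. Then it uses fewer than $\sigma$ vertices outside $P(G)$, and hence fewer than $3\sigma$ vertices of $H(G)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:trap}, there is a core $G'$ such that $\psi$ uses fewer than $\sigma$ vertices outside $P^*(G')$. It then uses fewer than $3\sigma$ vertices outside $P_0(G')$, so $B(G)$ meets $P_0(G')$.

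Suppose that $P_0(G)$ and $P_0(G')$ are disjoint. Then the first vertex of $P_0(G')$ added to $B(G)$ has at least $k/2$ out-neighbors outside $P_0(G')$, which is impossible. So the two sets share a vertex. Its out-neighborhood shows that $|P(G)\cap P(G')|\ge\delta-2\sigma$. Consequently,
\[
|G'\setminus G|\le|P(G')\setminus P(G)|+|P(G)\setminus G|\le3\sigma+\eps k<\tau .
\]
Hence $P^*(G')\subseteq P(G)$, which proves the first assertion. The second follows from $|P(G)\cap H(G)|\le2\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nospider}}

\begin{proof}
We find a core whose basin is larger than its trap, and then embed a spider in the difference.

\begin{claim}\label{cl:nonempty}
There is a core $G$ with $B(G)\setminus P(G)\ne\emptyset$.
\end{claim}
\begin{proof}
Let $w'$ be a lowest vertex of $O$ whose branch has at least $3\sigma$ vertices. This branch has at most $3\sigma^2+1$ vertices, so $w'$ has a parent $w$ in $O$. Let $\psi$ embed a subtree of $O$ with $6\sigma$ vertices that contains $w$ but not $w'$, with $\psi(w)=x^+$.

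By Theorem~\ref{thm:trap}, there is a core $G$ such that $|P(G)\cup\Ima\psi|\le k$ and $\psi$ uses fewer than $\sigma$ vertices outside $P(G)$. So $\psi$ uses at least $3\sigma$ vertices of $P_0(G)\subseteq B(G)$, and $x^+$ has an unused out-neighbor $z\notin P(G)$. If $z\in H(G)$, map $w'$ to $z$ and embed $3\sigma$ vertices of its branch in $H(G)$. This contradicts Lemma~\ref{lem:basin}. Hence $z\in B(G)\setminus P(G)$.
\end{proof}

Fix this core, and write $P$, $B$, and $H$ for its sets. A vertex outside $P$ has at most $\tau+\eps k$ in-neighbors in $P$, and therefore at least $k/2$ in-neighbors outside $P$.

\begin{claim}\label{cl:noarc}
No arc goes from $H$ to $B$.
\end{claim}
\begin{proof}
First suppose that $O$ has a directed path with $4\sigma$ vertices. Map its $\sigma$-th vertex into $B\setminus P$. Embed the earlier vertices backwards outside $P$, and the later ones forwards inside $B$. This contradicts Lemma~\ref{lem:basin}, so there is no such path.

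It follows that some vertex $w$ of $O$ has two children whose branches have at least $3\sigma$ vertices each. Indeed, otherwise the vertices with such branches form a directed path, and $|O|\le4\sigma(1+3\sigma^2)$, which is false.

Let $yz$ be an arc with $y\in H$ and $z\in B$. Map $w$ to $y$ and one of the two children to $z$. Embed $3\sigma$ vertices of that branch in $B$, and $3\sigma$ vertices of the other branch in $H$. This again contradicts Lemma~\ref{lem:basin}.
\end{proof}

By the two claims, $D[B\setminus P]$ is nonempty and has minimum in-degree at least $k/2>2\sigma^2$. Suppose that $O$ has a spider with at least $\sigma$ vertices. After deleting leaves, we may assume that it has exactly $\sigma$. Embed it in $B\setminus P$ by Lemma~\ref{lem:spider}. The spider contains the root of $O$, so we can extend the embedding along out-arcs inside $B$ until it has $3\sigma$ vertices. This contradicts Lemma~\ref{lem:basin}.
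\end{proof}

\section{Final proof: Combining the pieces}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma=\lfloor\alpha L-25\ln L\rfloor$, so that $1\le\sigma\le2L$ for large $k$. A counterexample to the theorem is a $(k,\sigma)$-obstacle. By Theorems~\ref{thm:outtree} and~\ref{thm:nospider}, there is then an out-tree with at least $k/L^{12}$ vertices in which every spider has fewer than $\sigma$ vertices. Since $\lambda\alpha=2$ and $25\lambda/2>15$, Lemma~\ref{lem:size} gives
\[
\frac k{L^{12}}\le\sigma e^{\lambda\sigma/2}\le2L\cdot\frac k{L^{15}},
\]
which is false for large $k$.
\end{proof}

\section{Why the bounds are tight}\label{sec:lower}

One construction proves both Theorem~\ref{thm:lower} and Theorem~\ref{thm:oriented}(b). Let $N\ge k\ge\delta$ and $h\ge2$. Let $K$ be a digraph with $\delta^0(K)\ge\delta$, and let $C\subseteq V(K)$ have at least $\delta$ vertices. Add disjoint sets $A_1,\dots,A_{h+1}$ with $|A_i|=N^{h+2-i}$, write $X=A_{h+1}$, and add the following arcs.
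\begin{itemize}
\item For $i\le h$, give each vertex of $A_i$ exactly one out-neighbor in $A_{i+1}$, in such a way that each vertex of $A_{i+1}$ receives $N$ arcs.
\item Add all arcs from $X$ to $A_1$.
\item Add all arcs from $A_1\cup\dots\cup A_h$ to $C$.
\end{itemize}
The resulting digraph $D$ has $\delta^0(D)\ge\delta$, and every vertex of $X$ has in-degree and out-degree at least $N$. No arc leaves $K$. If $K$ is an oriented graph, then so is $D$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $N\ge k$. Let $K$ be the complete digraph on $\delta+1$ vertices and $C=V(K)$. Consider an embedding into $D$ of an out-tree $T$ of height at most $h$. We claim that the vertices mapped outside $K$, if there are any, form a spider.

They form a subtree containing the root, because no arc leaves $K$. A vertex with two children in this subtree must be mapped into $X$. If there were two such vertices, there would be two on one directed path. But a directed path between two vertices of $X$ has more than $h$ arcs. This proves the claim.

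Hence, if $T$ has $k$ arcs and all its spiders have at most $2h+1$ vertices, then $D$ does not contain $T$ for $\delta=k-2h-2$. It remains to find such a tree with $h$ small.

Take the out-tree of height $h$ in which every vertex at depth $h-t$ has $1+\lfloor h/t\rfloor$ children, for $1\le t\le h$. A spider branching at depth $h-t$ has at most $(h-t+1)+t(1+h/t)=2h+1$ vertices. The tree has $\Pi(h,h)$ leaves, and by \eqref{eq:pi},
\[
\ln\Pi(h,h)\ge\sum_{j=1}^h\Big(\frac hj-1\Big)\ln\Big(1+\frac1j\Big)\ge\lambda h-1-\ln(h+1).
\]
For $h=\lceil(\ln k+\ln\ln k+2)/\lambda\rceil$ and large $k$, this is at least $\ln k+1$. Let $T$ be a subtree with $k$ arcs that contains the root. The first assertion follows, since $2h+2\le\alpha\ln k+2\ln\ln k$ for large $k$.

For the second assertion, use the complete binary out-tree of height $h=\lceil\log_2k\rceil$ in the same way. Its spiders also have at most $2h+1$ vertices.
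\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}(b)]
Again assume $N\ge k$. Put $q=\lceil\sqrt k\rceil$, $\delta=k-2q-1$, and $h=2$. Let $K$ be the blow-up of a directed triangle with classes $C_1,C_2,C_3$ of size $\delta$, in this cyclic order, and let $C=C_1$. Let $T$ be an out-tree of height two with $k$ arcs in which every vertex has at most $q$ children.

In any embedding of $T$, all but at most $q$ vertices of depth two are mapped into a single class $C_i$. We check this according to the image of the root.
\begin{itemize}
\item If the root is mapped into $K$, they are all mapped into one class.
\item If the root is mapped into $X$, its children are mapped into $A_1$, and each of them has at most one child outside $C_1$.
\item If the root is mapped into $A_1\cup A_2$, all but at most one of its children are mapped into $C_1$, and the children of these are mapped into $C_2$.
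\end{itemize}
At most $q+1$ vertices have depth less than two. So an embedding would give $k+1\le\delta+2q+1=k$, a contradiction.
\end{proof}

\section{Conclusion}

We have determined, up to an additive term $O(\ln\ln k)$, the minimum semidegree that forces every oriented tree with $k$ arcs in digraphs with maximum in-degree and out-degree at least $k$. For oriented graphs we have found its distance from $k$ up to a constant factor. Two quantitative questions remain. What is the next term in the threshold for digraphs? Is the threshold for oriented graphs $k-(2+o(1))\sqrt k$?

There is also an algorithmic question. Given a digraph $D$ and an oriented tree $T$ with $\delta^0(D)+\sigma$ vertices, is deciding whether $D$ contains $T$ fixed-parameter tractable in $\sigma$, as it is for graphs \cite{FGSS}?

\end{document}
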